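\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\act}{\curvearrowright}
\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bS}{\mathbf S^1}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrK}{\mathscr K}
\newcommand{\scrL}{\mathscr L}
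\newcommand{\Hfin}{\scrH_{\mathrm{fin}}}
\newcommand{\Hatom}{\scrH_{\mathrm{at}}}
\newcommand{\Hdiff}{\scrH_{\mathrm{diff}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Decomposing Pythagorean representations]{A short proof of the decomposition of Pythagorean representations of R.~Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena split Pythagorean representations of Thompson's group $F$ into a diffuse and an atomic part, and decomposed the latter into monomial representations.
We give a short self-contained proof of their theorem, including its infinite-dimensional statements.
The two steps that use a finiteness hypothesis follow from one increasing sequence of projections, the first by taking norms and the second by taking traces.
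The monomial representations come from the spectral theorem, by an argument that is the same for every point of the Cantor space.
\end{abstract}

\maketitle

\section*{Introduction}

Richard Thompson's groups $F\subset T\subset V$ act on infinite binary strings by rewriting prefixes \cite{CFP}.
Jones found a way to make them act on many other objects, starting from very little data \cite{Jones}.
In the version due to Brothier and Jones \cite{BJ}, the data is a {\it Pythagorean pair} (P-pair): two operators $A,B$ on a Hilbert space $\fH$ such that
\[A^*A+B^*B=\id_\fH.\]
The output is a unitary representation $\sigma:F\act\scrH$ on a Hilbert space containing $\fH$, called a {\it Pythagorean representation} (P-representation).

Brothier and Wijesena showed that the structure of $\sigma$ is governed by long words in $A$ and $B$.
If these tend strongly to zero, then no subrepresentation of $\sigma$ is induced from a finite-dimensional one \cite{BW25}.
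At the other extreme, $\sigma$ is assembled from representations induced by characters of point stabilisers.
The main theorem of \cite{BW23} separates the two behaviours and describes the second.

{\bf Brief outline of the article.}
We give a short proof of that theorem.
The space $\scrH$ is the completion of an increasing union of spaces $\fH^{2^n}$, so the projections $P_n$ onto these spaces increase to the identity.
Taking norms in this limit gives the splitting of $\sigma$.
Taking traces locates the atoms when $\dim\fH<\infty$.
Finally, the atomic part is a sum of fibres that $F$ permutes, and the stabiliser of a fibre acts on it through a subgroup of $\Z$.
The spectral theorem then completes the proof.

{\bf Definitions and main results.}
A {\it word} is a finite string in $0,1$ and a {\it ray} is an infinite one, both read from left to right.
We write a ray as $p=p_n\cdot{}_np$, where $p_n$ is its prefix of length $n$ and ${}_np$ is the remaining {\it tail}.
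Rays $c^\infty$ are {\it periodic} and rays $wc^\infty$ are {\it rational}, where $w,c$ are words and $c$ is non-empty.
Put $A_0=A$, $A_1=B$, and $A_u=A_{x_n}\cdots A_{x_1}$ for $u=x_1\dots x_n$.
The {\it mass} of $\xi\in\fH$ at a ray $p$ is the decreasing limit
\[m_\xi(p):=\lim_n\|A_{p_n}\xi\|^2.\]
The subspaces studied in \cite{BW23} are
\begin{align*}
\fU&:=\{\xi\in\fH:\ m_\xi(p)=0\text{ for all rays }p\},\\
\fV&:=\{\xi\in\fH:\ \textstyle\sum_{p\in E}m_\xi(p)=\|\xi\|^2\text{ for some finite set of rays }E\},\\
\fW&:=\{\xi\in\fH:\ \textstyle\sum_{p}m_\xi(p)=\|\xi\|^2\text{ and }A_u\xi\perp\fV\text{ for all words }u\},\\
\fZ&:=\fH\ominus(\fU+\fV+\fW).
\end{align*}
Two descriptions of $\fW$ are given in \cite{BW23}.
They are not equivalent, and we have taken the one for which the theorem holds, see Remark \ref{rem:def}.
A P-pair and its representation are {\it diffuse} if $\fU=\fH$, and {\it atomic} if $\fV+\fW$ is dense in $\fH$.
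A subspace $\fK\subset\fH$ invariant under $A$ and $B$ gives a subrepresentation $\sigma_\fK:F\act\scrH_\fK$ of $\sigma$, namely the P-representation of the pair restricted to $\ov\fK$.

For a ray $p$ let $F_p$ be its stabiliser in $F$, and let $\widehat F_p\subset F_p$ consist of the elements with slope $g'(p)=1$.
Each $\varphi$ in the unit circle $\bS$ gives a character
\[\chi^p_\varphi:F_p\to\bS,\quad g\mapsto\varphi^{\log_2g'(p)}.\]

\begin{letterthm}[Brothier--Wijesena {\cite[Theorem A]{BW23}}]\label{thm:A}
For every P-pair $(A,B)$ on $\fH$, with P-representation $\sigma:F\act\scrH$, the following hold.
\begin{enumerate}
\item The sets $\fU,\fV,\fW$ are linear subspaces, and $\fH=\fU\oplus\ov\fV\oplus\ov\fW\oplus\fZ$ is an orthogonal sum of closed subspaces. Moreover:
\begin{enumerate}
\item $\fU$ and $\fV\oplus\fW$ are invariant under $A$ and $B$;
\item $\sigma_d:=\sigma_\fU$ is diffuse;
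\item $\sigma_a:=\sigma_{\fV\oplus\fW}$ is atomic;
\item if $\dim\fZ<\infty$, then $\sigma=\sigma_d\oplus\sigma_a$.
\end{enumerate}
\item If $\fH$ is separable, then $\sigma_a$ is a direct integral of representations $\Ind_{F_p}^F\chi^p_\varphi$ with $p$ a ray and $\varphi\in\bS$.
\item If $\dim\fH<\infty$, then $\fW=\{0\}$ and $\sigma_a$ is a finite direct sum of representations $\Ind_{F_p}^F\chi^p_\varphi$ with $p$ rational and $\varphi\in\bS$.
\end{enumerate}
\end{letterthm}

In \cite{BW23}, item (2) also allows the quasi-regular representations $\lambda_{F/\widehat F_p}$ with $p$ rational.
We will not need them.

One more computation identifies the summands in item (3).
A non-empty word $c$ is {\it prime} if it is not a proper power.
Put $R_0=\{0^\infty,10^\infty\}$, $R_1=\{1^\infty,01^\infty\}$, and $R_c=\{c^\infty\}$ for the other prime words.
For $\lambda\in\bS$ choose $\varphi$ with $\varphi^{|c|}=\lambda$ and set
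\[\pi_{c,\lambda}:=\bigoplus_{p\in R_c}\Ind_{F_p}^F\chi^p_\varphi.\]
We recover the following form of \cite[Theorem 3.3]{BW23}; see also \cite{BW26}.

\begin{lettercor}\label{cor:B}
Suppose that $\dim\fH<\infty$ and put $n(c,\lambda):=\dim\ker(A_c-\lambda)$. Then
\[\sigma_a\cong\bigoplus_{c,\lambda}\pi_{c,\lambda}^{\oplus n(c,\lambda)}
\quad\text{and}\quad
\sum_{c,\lambda}|c|\,n(c,\lambda)\leq\dim\fV,\]
where $c$ runs over the prime words up to cyclic permutation and $\lambda$ over $\bS$.
Each $\pi_{c,\lambda}$ is the P-representation of an atomic pair on $\C^{|c|}$.
\end{lettercor}

{\bf Plan of the article.}
Section \ref{sec:prelim} constructs $\sigma$ and the fibres.
Section \ref{sec:split} contains the norm and trace arguments and proves item (1).
Section \ref{sec:atomic} proves items (2) and (3), and then Corollary \ref{cor:B}.
The only substantial result that we use without proof is the spectral theorem for one unitary operator.

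{\bf Comparison to earlier work.}
In \cite{BW23}, item (1)(d) rests on two compactness arguments and a decay estimate (Propositions 2.5 and 2.20 there).
Items (2) and (3) are obtained from cyclic vectors and their matrix coefficients, together with the Wold decomposition.
This is done in three stages (Theorems 3.3, 3.5 and 3.6 there), each divided according to the type of ray.
The later article \cite{BW26} classifies the irreducible atomic pairs and also covers $T$ and $V$, but it assumes $\dim\fH<\infty$.
We know of no other proof of the whole of Theorem \ref{thm:A}.

Our point of view is that of Dutkay, Haussermann and Jorgensen \cite{DHJ}, who study representations of Cuntz algebras.
The projections $P_n$, the fibres, and the splitting of $\scrH$ in Section \ref{sec:prelim} all appear in their paper; the last two also appear in \cite{BW23}.
The statement of Lemma \ref{lem:trace} is \cite[Theorem 3.2]{DHJ}, proved there with an approximation lemma and two extractions of subsequences.
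For $\dim\fH<\infty$, Lemma \ref{lem:norm} is contained in a result of Davidson, Kribs and Shpigel \cite[Corollary 4.2]{DKS}.
The norm identity in its proof is a special case of the commutant lifting theorem of Bratteli, Jorgensen, Kishimoto and Werner \cite{BJKW}.
Recognising an induced representation from permuted subspaces is the elementary case of Mackey's imprimitivity theorem \cite{Mackey}.

What we add is the trace formula \eqref{eq:trace}, the deduction of item (1)(d) from the norm identity, and the observation that these suffice, together with imprimitivity, for the entire theorem.
The resulting proof needs no decay estimate, subsequence, matrix coefficient or Wold decomposition, and no classification of irreducible pairs.

\section{Preliminaries}\label{sec:prelim}

{\bf Convention.}
Hilbert spaces are complex, representations are unitary, and limits of operators are strong limits.
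Numbered references to \cite{BW23,DHJ,DKS} follow the arXiv versions.

\subsection{Induced representations}
Let $H$ be a subgroup of a countable group $G$ and fix a section $s:G/H\to G$.
For $\theta:H\act\scrK$, the representation $\Ind_H^G\theta$ acts on $\ell^2(G/H)\otimes\scrK$ by
\[g\cdot(\delta_x\otimes\eta)=\delta_{gx}\otimes\theta\big(s(gx)^{-1}gs(x)\big)\eta.\]
Two facts can be read from this formula.
\begin{enumerate}
\item[(I1)] If $\pi:G\act\bigoplus_{x\in G/H}\scrK_x$ satisfies $\pi(g)\scrK_x=\scrK_{gx}$, then $\pi$ is induced from the action of $H$ on $\scrK_{eH}$.
The unitary intertwiner is $\delta_x\otimes\eta\mapsto\pi(s(x))\eta$.
\item[(I2)] Induction commutes with direct sums.
If $\theta$ acts on $L^2(Y,\mu)$ by multiplication by a measurable family of characters $(\chi_y)_{y\in Y}$, then $\Ind_H^G\theta\cong\int_Y^\oplus\Ind_H^G\chi_y\,d\mu(y)$.
Indeed, $\ell^2(G/H)\otimes L^2(Y,\mu)=L^2(Y,\mu;\ell^2(G/H))$.
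\end{enumerate}

\subsection{Thompson's group $F$}
Let $\cC$ be the set of rays, ordered lexicographically, and let $I_u:=u\cC$ be the {\it cylinder} of a word $u$.
Two partitions $I_{u_1}<\dots<I_{u_k}$ and $I_{v_1}<\dots<I_{v_k}$ of $\cC$ define a bijection $g$ and its slope:
\begin{equation}\label{eq:g}
g(u_ix)=v_ix,\qquad g'(u_ix)=2^{|u_i|-|v_i|}\qquad(x\in\cC).
\end{equation}
These bijections form the group $F$.
It fixes the constant rays $0^\infty$ and $1^\infty$.
By the chain rule, $g\mapsto\log_2g'(p)$ is a homomorphism $F_p\to\Z$ with kernel $\widehat F_p$.

\begin{lemma}\label{lem:orbit}
For a periodic ray $q$, the set $[q]:=\{uq:\ u\text{ a word}\}$ is $F$-invariant and its non-constant elements form one orbit.
In particular, it consists of at most two orbits.
\end{lemma}

\begin{proof}
Appending periods of $q$ to $u$ does not change $uq$, so we may take $u$ as long as we like.
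Invariance then follows from \eqref{eq:g}.
If $uq$ and $vq$ are not constant, we may assume that $u$ and $v$ each contain both letters.
Then $I_u$ belongs to a partition with at least one cylinder on each side of it, and so does $I_v$.
Split cylinders until the two partitions have equally many on the left and equally many on the right.
The resulting $g\in F$ sends $uq$ to $vq$.
\end{proof}

\subsection{Pythagorean representations}
Fix a P-pair $(A,B)$ on $\fH$.
Let $\fH_n$ be the direct sum of copies of $\fH$ indexed by the words of length $n$.
Embed $\fH_n$ isometrically in $\fH_{n+1}$ by replacing each entry $\xi$, at $u$ say, with $A\xi$ at $u0$ and $B\xi$ at $u1$.
The space $\scrH$ is the completion of the union of $\fH=\fH_0\subset\fH_1\subset\cdots$.

For $i=0,1$, moving the entry at $u$ to $iu$ is compatible with these embeddings.
This defines isometries $S_0,S_1$ of $\scrH$ with $\scrH=S_0\scrH\oplus S_1\scrH$.
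Put $S_u:=S_{x_1}\cdots S_{x_n}$ for $u=x_1\dots x_n$.
By construction $S_u^*\xi=A_u\xi$ for $\xi\in\fH$, and $\fH_n=\bigoplus_{|u|=n}S_u\fH$.
Hence the projections $P$ onto $\fH$ and $P_n$ onto $\fH_n$ satisfy
\begin{equation}\label{eq:Pn}
P_n=\sum_{|u|=n}S_uPS_u^*\ \nearrow\ \id_\scrH.
\end{equation}
The P-representation is given, for $g$ as in \eqref{eq:g}, by the Birget--Nekrashevych formula \cite{Birget,Nek}
\begin{equation}\label{eq:sigma}
\sigma(g)=\sum_{i=1}^kS_{v_i}S_{u_i}^*.
\end{equation}
In the language of \cite{BJ,BW23}, the tree with leaves $u_i$ decorated by $\xi_i\in\fH$ is the vector $\sum_iS_{u_i}\xi_i$, and $\sigma(g)$ carries the decorations to the leaves $v_i$.

A closed subspace of $\scrH$ is {\it reducing} if it is invariant under $S_0,S_1$ and their adjoints.
It is then $\sigma$-invariant.
Intersections and orthogonal complements of reducing subspaces are reducing.
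If $\fK\subset\fH$ is invariant under $A$ and $B$, then the closed span $\scrH_\fK$ of the spaces $S_u\fK$ is the smallest reducing subspace containing $\fK$.
It is also the space obtained by applying the construction above to $\ov\fK$, and $\sigma_\fK$ is the restriction of $\sigma$ to it.

\subsection{The fibre over a ray}
For a ray $p$, the projections $S_{p_n}S_{p_n}^*$ decrease to a projection $\rho_p$.
We call its range $\scrH^p$ the {\it fibre} over $p$.
Distinct rays have distinct prefixes of some length, so their fibres are orthogonal.
The definition gives
\begin{equation}\label{eq:cov}
S_u\rho_qS_u^*=\rho_{uq},\qquad S_u^*\rho_p=0\ \text{ if }p\notin I_u.
\end{equation}
Thus $S_u$ maps $\scrH^q$ unitarily onto $\scrH^{uq}$, with inverse $S_u^*$.
The algebraic sum $\Hfin$ of the fibres is therefore invariant under $S_0,S_1$ and their adjoints, and
\[\Hatom:=\ov{\Hfin}=\bigoplus_{p\in\cC}\scrH^p,\qquad\Hdiff:=\scrH\ominus\Hatom\]
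are reducing subspaces.

\section{Diffuse and Atomic Parts of Pythagorean Representations}\label{sec:split}

\subsection{The subspaces of $\fH$ seen inside $\scrH$}

\begin{proof}[Proof of Theorem \ref{thm:A}(1), except (d)]
For $\xi\in\fH$ we have $m_\xi(p)=\|\rho_p\xi\|^2$.
So for any set $E$ of rays, $\sum_{p\in E}m_\xi(p)=\|\xi\|^2$ if and only if $\xi\in\bigoplus_{p\in E}\scrH^p$.
Hence
\begin{equation}\label{eq:UV}
\fU=\fH\cap\Hdiff,\qquad\fV=\fH\cap\Hfin.
\end{equation}
These are intersections of subspaces invariant under $S_0^*,S_1^*$, so they are subspaces invariant under $A,B$.
Since $A_u\xi\perp\fV$ means $\xi\perp S_u\fV$, we also have
\begin{equation}\label{eq:W}
\fW=\fH\cap(\Hatom\ominus\scrH_\fV),
\end{equation}
which is invariant for the same reason.
These formulas show that $\fU,\fV,\fW$ are pairwise orthogonal and that $\fU,\fW$ are closed.
This gives the decomposition of $\fH$ and (a).

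The masses of a vector are unchanged when the pair is restricted to a closed invariant subspace containing it.
Thus the restriction to $\fU$ is diffuse.
The restriction to $\ov\fV\oplus\fW$ has the same space $\fV$, hence the same space $\fW$, and so it is atomic.
This gives (b) and (c).
\end{proof}

\subsection{Taking norms}

\begin{lemma}\label{lem:norm}
Let $Q$ be the projection onto a non-zero reducing subspace $\scrL$.
If $QP$ has finite rank, then $\scrL\cap\fH\neq\{0\}$.
\end{lemma}

\begin{proof}
Since $Q$ commutes with each $S_u$, the operator $QP_n=\sum_{|u|=n}S_u(QP)S_u^*$ is a direct sum of copies of $QP$.
So $\|QP_n\|=\|QP\|$ for all $n$.
As $QP_n\to Q$, we get $\|QP\|=1$.
An operator of finite rank attains its norm, so $\|QP\xi\|=1$ for some unit vector $\xi$.
This forces $P\xi=\xi$ and then $Q\xi=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)(d)]
Let $\scrL$ be either of the reducing subspaces
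\[\Hdiff\ominus\scrH_\fU,\qquad\Hatom\ominus\scrH_{\fV\oplus\fW},\]
and let $Q$ be its projection.
The space $\scrL$ is orthogonal to $\fU$, $\fV$ and $\fW$, so $QP$ has rank at most $\dim\fZ<\infty$.
By \eqref{eq:UV} and \eqref{eq:W}, $\scrL\cap\fH$ lies in $\fU$ in the first case and in $\fW$ in the second.
Being orthogonal to both, it is zero.
Lemma \ref{lem:norm} gives $\scrL=\{0\}$, and so $\scrH=\Hdiff\oplus\Hatom=\scrH_\fU\oplus\scrH_{\fV\oplus\fW}$.
\end{proof}

\subsection{Taking traces}

\begin{lemma}\label{lem:trace}
Suppose that $\dim\fH<\infty$.
Then $\scrH^p=\{0\}$ if $p$ is not rational, and $\scrH^p\subset\fH$ if $p$ is periodic.
\end{lemma}

\begin{proof}
Put $t(p):=\Tr(\rho_pP\rho_p)=\Tr(P\rho_pP)$.
The fibres are orthogonal, so $\sum_pt(p)\leq\Tr P<\infty$.
With $u=p_n$ and $q={}_np$, the relations \eqref{eq:cov} give $\rho_pP_n\rho_p=S_u(\rho_qP\rho_q)S_u^*$.
By \eqref{eq:Pn} and monotone convergence,
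\begin{equation}\label{eq:trace}
\dim\scrH^p=\lim_n\Tr(\rho_pP_n\rho_p)=\lim_nt({}_np).
\end{equation}
If $p$ is not rational, its tails are pairwise distinct.
The sequence $t({}_np)$ is then summable, and the limit is $0$.
If $p$ is periodic, then ${}_np=p$ for infinitely many $n$, and the limit is $t(p)<\infty$.
The positive operator $\rho_p(1-P)\rho_p$ then has trace zero, so $(1-P)\rho_p=0$.
\end{proof}

\subsection{Comments on the definitions}
The following remark compares our definitions with the wording of \cite{BW23}.
It is not used in the proofs.

\begin{remark}\label{rem:def}
(i) Formula \eqref{eq:W} is the description of $\fW$ in \cite[Proposition 2.14(vi),(vii)]{BW23}, on which the proofs there rely.
Definition 2.12(iv) of that paper has a weaker condition in place of $\sum_pm_\xi(p)=\|\xi\|^2$.
It asks that each word $u$ with $A_u\xi\neq0$ be a prefix of a ray $p$ along which $\|A_{p_n}\xi\|$ has a positive limit that is not attained.

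With that condition, $\fW$ need not be orthogonal to $\fU$.
Take $0<a_n<1$ with $\prod_na_n>0$, and define a P-pair on $\ell^2(\N)\oplus\C e$ by
\[A\delta_n=a_n\delta_{n+1},\qquad B\delta_n=\sqrt{1-a_n^2}\,\delta_n,\qquad Ae=Be=e/\sqrt2.\]
Both operators are injective, so $\fV=\{0\}$ and the norms $\|A_{p_n}\xi\|$ decrease strictly for $\xi\neq0$.
The vector $\delta_0+e$ has positive mass at every ray $u0^\infty$.
It thus meets the weaker condition, but it is not orthogonal to $e\in\fU$.

(ii) For $\fV$, \cite{BW23} asks that $\sum_{p\in E}\|A_{p_n}\xi\|^2=\|\xi\|^2$ for all large $n$.
This agrees with our definition: once the prefixes $p_n$, $p\in E$, are distinct, the sum is at most $\|\xi\|^2$ and decreases to $\sum_{p\in E}m_\xi(p)$.

(iii) Atomicity is written $\fH=\fV\oplus\fW$ in \cite{BW23}.
Since $\fV$ need not be closed, we read this up to closure, as in the decomposition of $\fH$ in Theorem \ref{thm:A}.
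\end{remark}

\section{Description of Atomic Pythagorean Representations}\label{sec:atomic}

\subsection{One unitary for each orbit}

\begin{proposition}\label{prop:ind}
We have $\sigma(g)\scrH^p=\scrH^{g(p)}$ for all $g\in F$ and $p\in\cC$.
The resulting representation $\theta_p:F_p\act\scrH^p$ has the form
\[\theta_p(g)=U_p^{\log_2g'(p)}\]
for some unitary $U_p$ of $\scrH^p$.
If $R$ is a set of representatives for the $F$-orbits of rays with non-zero fibre, then
\[\sigma|_{\Hatom}\cong\bigoplus_{p\in R}\Ind_{F_p}^F\theta_p.\]
\end{proposition}

\begin{proof}
Write $g$ as in \eqref{eq:g} and let $i$ be the index with $p\in I_{u_i}$.
By \eqref{eq:sigma} and \eqref{eq:cov}, $\sigma(g)$ agrees with $S_{v_i}S_{u_i}^*$ on $\scrH^p$ and maps it onto $\scrH^{g(p)}$.
Applying (I1) to each orbit gives the last assertion.

If $g\in\widehat F_p$, then $u_i$ and $v_i$ are prefixes of $p$ of the same length.
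So $u_i=v_i$, and $\theta_p(g)$ is the identity.
Hence $\theta_p$ factors through the image of $g\mapsto\log_2g'(p)$, which is a subgroup of $\Z$.
A representation of a subgroup of $\Z$ extends to $\Z$, because a unitary has unitary roots of every order.
Let $U_p$ be the image of $1$ under such an extension.
\end{proof}

\subsection{Decomposition of $\sigma_a$}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Restricting the pair to $\ov\fV\oplus\fW$, we may assume that $\sigma=\sigma_a$ and $\scrH=\Hatom$.
As $\fH$ is separable, so is $\scrH$, and the set $R$ is countable.
By the spectral theorem, each $U_p$ is a countable direct sum of operators of multiplication by the variable $\varphi$ on spaces $L^2(\bS,\mu_{p,j})$.
On each of these, $\theta_p(g)$ is multiplication by $\varphi\mapsto\chi^p_\varphi(g)$.
Proposition \ref{prop:ind} and (I2) give
\[\sigma_a\cong\bigoplus_{p\in R}\bigoplus_j\int_{\bS}^\oplus\Ind_{F_p}^F\chi^p_\varphi\,d\mu_{p,j}(\varphi),\]
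which is a direct integral over a countable disjoint union of circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
By Lemma \ref{lem:trace} and \eqref{eq:UV}, every non-zero fibre has the form $\scrH^{uq}=S_u\scrH^q$ with $q$ periodic and $\scrH^q\subset\fV$.
Hence $\Hatom=\scrH_\fV$, and $\fW=\{0\}$ by \eqref{eq:W}.
In particular $\sigma_a=\sigma|_{\Hatom}$.
Since the fibres are orthogonal,
\begin{equation}\label{eq:bound}
\sum_{q\text{ periodic}}\dim\scrH^q\leq\dim\fV<\infty.
\end{equation}
So all fibres are finite-dimensional, and the non-zero ones lie over finitely many sets $[q]$.
By Lemma \ref{lem:orbit}, $R$ is a finite set of rational rays.
Diagonalising $U_p$ writes $\theta_p$ as a finite sum of characters $\chi^p_\varphi$, and Proposition \ref{prop:ind} concludes.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\begin{remark}
The splitting $\scrH=\Hdiff\oplus\Hatom$ and Proposition \ref{prop:ind} need no hypothesis on $\fZ$.
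For separable $\fH$, the proof of item (2) therefore decomposes all of $\sigma|_{\Hatom}$.
This is the extension described in \cite[Remark 3.8]{BW23}.
\end{remark}

\subsection{Multiplicities for finite-dimensional $\fH$}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $c$ be prime and $q=c^\infty$.
The fibre $\scrH^q$ lies in $\fH$, and $A_c=S_c^*$ is unitary on it.
Conversely, if $\xi\in\fH$ and $A_c\xi=\lambda\xi$ with $|\lambda|=1$, then $m_\xi(q)=\|\xi\|^2$, so $\xi\in\scrH^q$.
Thus
\[\scrH^q=\bigoplus_{\lambda\in\bS}\ker(A_c-\lambda).\]
The $|c|$ cyclic permutations of $c$ give distinct periodic rays in $[q]$, whose fibres all have this dimension.
The inequality of the corollary is therefore \eqref{eq:bound}.

The sets $[c^\infty]$ partition the rational rays, and by Lemma \ref{lem:orbit} the set $R_c$ represents the orbits in $[c^\infty]$.
Take $p=wq\in R_c$ and $g\in F_p$.
For $j$ large, $g$ replaces the prefix $wc^j$ by a word $wv$ with $vq=q$.
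As $c$ is prime, $v=c^k$ for some $k$, and $\log_2g'(p)=(j-k)|c|$.
For $\xi\in\ker(A_c-\lambda)$ and $\varphi^{|c|}=\lambda\in\bS$ we get
\[\sigma(g)S_w\xi=S_wS_c^k(S_c^*)^j\xi=\lambda^{j-k}S_w\xi=\chi^p_\varphi(g)S_w\xi.\]
This diagonalises $\theta_p$ on $\scrH^p=S_w\scrH^q$, and Proposition \ref{prop:ind} gives the formula for $\sigma_a$.

For the last assertion we use the cyclic models found in \cite{DP}.
Let $c=x_1\dots x_d$ and $\varphi^d=\lambda$.
Define a P-pair on $\C^d$ by $A_{x_i}e_i=\varphi e_{i+1}$ and $A_{1-x_i}e_i=0$, with indices modulo $d$.
Each $e_i$ has all its mass at one ray, so $\fV=\C^d$ and $\sigma=\sigma_a$.
Since $A_ce_1=\lambda e_1$, the summand $\pi_{c,\lambda}$ occurs, and the inequality excludes any further summand.
\end{proof}

\end{document}
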